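\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}\newcommand{\kk}{\mathbf k}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}\newcommand{\CP}{\mathcal P}\newcommand{\CZ}{\mathcal Z}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Fl}{\mathrm{Fl}}\newcommand{\tW}{\tilde W}
\newcommand{\Stop}{\Sigma^{\mathrm{top}}}
\newcommand{\g}{\gamma}\newcommand{\e}{\epsilon}\newcommand{\la}{\lambda}
\newcommand{\pr}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

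\title[Components of affine Lusztig varieties]{A sharp comparison theorem for the irreducible components of affine Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_w(\g)$ be an affine Lusztig variety in the affine flag variety of a split loop group, and let $X_w(b)$ be the associated affine Deligne--Lusztig variety. Under hypotheses on $\g$, on $w$ and on $\dim X_w(b)$, X.~He proved that the two centralizers have equally many orbits on the top-dimensional components. We show that, for arbitrary $w$ and $b$, this equality holds for all $\g$ if and only if the top-dimensional components of $X_w(b)$ have special stabilizers. For $w$ in the shrunken Weyl chambers the equality always holds, and in matching characteristics it extends to the irreducible components of every dimension. Outside these chambers it can fail for infinitely many $w$ and a single $\g$.
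\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The comparison problem}
Let $\kk$ be an algebraically closed field, $L=\kk(\!(\e)\!)$, and $\bG$ a split connected reductive group with Weyl group $W_0$. We assume that the characteristic of $\kk$ is zero or prime to $\sharp W_0$. Put $\breve G=\bG(L)$, and let $\CI$ be an Iwahori subgroup and $\tW$ the Iwahori--Weyl group. Let $\bG'$ be the split group over $\mathbb F_q(\!(\e)\!)$ with the same root datum. Its loop group $\breve G'=\bG'(\overline{\mathbb F}_q(\!(\e)\!))$ has a Frobenius $\sigma$ and a standard Iwahori subgroup $\CI'$. For $w\in\tW$, $\g\in\breve G$ regular semisimple and $b\in\breve G'$, set
\[
Y_w(\g)=\{g\CI;\ g^{-1}\g g\in\CI\dot w\CI\},\qquad
X_w(b)=\{g\CI';\ g^{-1}b\sigma(g)\in\CI'\dot w\CI'\}.
\]
These carry actions of the centralizer $Z_{\breve G}(\g)$ and the $\sigma$-centralizer $J_b$. Write $\Sigma^d$ for the set of irreducible components of dimension $d$ and $\Stop$ for those of top dimension, and put
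\[
N_w(\g)=\sharp\bigl(Z_{\breve G}(\g)\backslash\Stop(Y_w(\g))\bigr),\qquad
N_w(b)=\sharp\bigl(J_b\backslash\Stop(X_w(b))\bigr).
\]

We call $\g$ and $b$ \emph{associated} if they have the same Kottwitz and Newton points. X.~He \cite{He1} proved that the two varieties are then nonempty for the same $w$, and that their dimensions differ by a constant $\delta_\g$. In \cite[Theorem 3.6]{He2} he proved
\begin{equation}\label{eq:main}
N_w(\g)=N_w(b)
\end{equation}
under three hypotheses:
\begin{itemize}
\item the Newton point of $\g$ is integral;
\item $\dim X_w(b)$ equals the virtual dimension;
\item $w$ lies in the antidominant chamber or has regular translation part.
\end{itemize}
Shimada \cite{Sh} recently proved a transitivity theorem for affine Springer fibers at very special parahoric level, and deduced Chi's conjecture \cite{Chi} on the affine Grassmannian. Inserted into He's argument, his theorem removes the first hypothesis. For computations of $N_w(b)$ itself, see \cite{Sch} and \cite{Sa}.

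\subsection{Main result}
We replace all three hypotheses by a condition that is necessary and sufficient.

\begin{theorem}\label{thm:A}
Let $w\in\tW$ and $b\in\breve G'$ with $X_w(b)\ne\emptyset$. The following are equivalent.
\begin{enumerate}
\item $N_w(\g)=N_w(b)$ for every regular semisimple $\g$ associated with $b$.
\item The stabilizer of every element of $\Stop(X_w(b))$ is a special parahoric subgroup of $J_b$.
\end{enumerate}
\end{theorem}

The main point is to extend transitivity on top-dimensional components from very special to special level (Theorem \ref{thm:special}). The two notions differ for inner forms of types $B$, $C$ and $D$. For instance, let $\bG=\mathrm{PGSp}_4$ and let $\tau\ne1$ have length zero. Then the stabilizers for $X_{s_1\tau}(\dot\tau)$ are special but not very special.

\subsection{The shrunken Weyl chambers}
Let $\mathfrak a$ be the base alcove. An element $w$ is \emph{shrunken} if, for every root $\alpha$, some wall parallel to $\ker\alpha$ separates $\mathfrak a$ from $w\mathfrak a$. These elements form the lowest two-sided cell \cite{Shi}. They include the antidominant chamber, and all of $W_0t^\mu W_0$ when $\pr{\alpha,\mu}\ge2$ for every simple root $\alpha$. Even for shrunken $w$, the variety $X_w(b)$ need not be equidimensional \cite[\S5]{GH}. Our second result also compares the smaller components.

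\begin{theorem}\label{thm:B}
Let $w$ be shrunken, and let $\g$ be any regular semisimple element associated with $b$.
\begin{enumerate}
\item We have $N_w(\g)=N_w(b)$. This remains true for $L=W(\kk)[1/p]$.
\item Suppose that $\kk$ and $\mathbb F_q$ have the same characteristic, or that $\kk$ has characteristic zero and the characteristic of $\mathbb F_q$ is large enough in terms of $w$. Then for every $d$,
\[
\sharp\bigl(Z_{\breve G}(\g)\backslash\Sigma^{d+\delta_\g}(Y_w(\g))\bigr)=\sharp\bigl(J_b\backslash\Sigma^{d}(X_w(b))\bigr).
\]
In particular, $Y_w(\g)$ is equidimensional if and only if $X_w(b)$ is.
\end{enumerate}
\end{theorem}

A translation satisfies \eqref{eq:main} for all $\g$ exactly when it is shrunken. One might still hope that, for fixed $\g$ in a simple group, \eqref{eq:main} has only finitely many exceptions. Proposition \ref{prop:ex} disproves this.

Some questions remain open. We do not evaluate $N_w(\g)$ for every individual $\g$ when a non-special stabilizer occurs, and we do not compare the smaller components when $w$ is not shrunken. Theorem \ref{thm:A} and Theorem \ref{thm:B}(2) are proved only for $L=\kk(\!(\e)\!)$.

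\subsection{Strategy}
He's enumeration reduces Theorem \ref{thm:A} to affine Springer fibers, which we treat in \S\ref{sec:special}.
\begin{itemize}
\item The topological Jordan decomposition, as in \cite{KL}, leads to the simple factors of a possibly ramified centralizer. Shimada's theorem handles all factors except odd orthogonal and ramified unitary groups.
\item For these we describe lattices by cyclic vectors, in the spirit of \cite{Lu}, and join any two by solving a norm equation.
\end{itemize}
Theorem \ref{thm:B} is proved in \S\ref{sec:fam} and \S\ref{sec:shr}.
\begin{itemize}
\item After a cyclic shift, both varieties become open subsets of pullbacks of one equivariant family over the affine Grassmannian.
\item We show that the strata of such a family which give irreducible components do not depend on $\g$ or $b$. For $b$ we adapt the purity argument of Hartl and Viehmann \cite{HV1,HV2}. For $\g$ we use the adjoint quotient, with a dimension estimate analogous to the flatness theorem of \cite{BKV}.
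\item Chi's conjecture and a positivity argument then match the components that meet the open subsets.
\end{itemize}

\section{Preliminary}

\subsection{Notation}
Let $\CO=\kk[\![\e]\!]$ and $\CK=\bG(\CO)\supset\CI$, and let $\CK_m$ be the $m$-th congruence subgroup. Let $\pi:\Fl=\breve G/\CI\to\Gr=\breve G/\CK$ be the projection. Fix a split maximal torus $\bT$, and let $\rho$ be the half sum of the positive roots. For a dominant coweight $\la$ put $\Gr_\la=\CK t^\la\CK/\CK$. The varieties $Y_\la(\g)$ and $X_\la(b)$ are defined as above, with $\CK t^\la\CK$ in place of $\CI\dot w\CI$. Every maximal torus of $\bG$ over $L$ splits over a tame extension and has trivial $H^1$.

Let $\tau\in\tW$ have length zero. Let $K$ be a $\tau$-stable set of simple reflections with $W_K$ finite, and $\CP_K$ the corresponding parahoric subgroup. Put
\begin{gather*}
Y_{K,\tau}(\g)=\{g\CP_K;\ g^{-1}\g g\in\CP_K\dot\tau\},\\
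n^{\bG}_{K,\tau}(\g)=\sharp\bigl(Z_{\breve G}(\g)\backslash\Stop(Y_{K,\tau}(\g))\bigr).
\end{gather*}
Let $\CA$ be the apartment of $\bT$ in the reduced building $\CB$. The centralizer $\tW^\tau$ of $\tau$ acts on the fixed space $\CA^\tau$. Let $\Lambda_\tau$ be the normal subgroup acting by translations. Then $\tW^\tau$ is the Iwahori--Weyl group of $J_{\dot\tau}$, and $\tW^\tau/\Lambda_\tau$ is its relative Weyl group. So the parahoric subgroup of $J_{\dot\tau}$ of type $K$ is \emph{special} exactly when $\tW^\tau=\Lambda_\tau W_K^\tau$. It is \emph{very special} if the longest element of $W_K$ is as long as possible. Very special implies special \cite[\S2.2]{HZZ}. We apply both terms to $K$ as well.

\subsection{Known results}\label{sec:known}
Let $\g$ and $b$ be associated. We use the following results.

\smallskip
(a) \cite{HV2,BC,Chi} The varieties $X_\la(b)$ and $Y_\la(\g)$ are nonempty exactly when $\la$ has the Kottwitz point of $b$ and dominates its Newton point $\nu$. They are then locally of finite type and equidimensional, of dimensions $\pr{\rho,\la}+c_b$ and $\pr{\rho,\la}+c_\g$. Here $c_b=-\pr{\rho,\nu}-\frac12\operatorname{def}(b)$, and $c_\g$ depends only on the torus $Z_{\bG}(\g)^\circ$ and the valuation of the discriminant of $\g$.

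\smallskip
(b) \cite{Sh,Nie,ZZ} The number of $Z_{\breve G}(\g)$-orbits on the components of $Y_\la(\g)$ equals the number of $J_b$-orbits on those of $X_\la(b)$. The stabilizers of the latter components are very special \cite{Nie,HZZ}.

\smallskip
(c) \cite[Theorem 1.4]{He2} For every $v\in\tW$, the variety $Y_v(\g)$ is nonempty if and only if $X_v(b)$ is, and then $\dim Y_v(\g)=\dim X_v(b)+\delta_\g$. Taking the union over $v\in W_0t^\la W_0$ gives $c_\g=c_b+\delta_\g$.

\smallskip
(d) \cite[Proposition 2.5, Theorem 2.8, \S3.2]{He2} A reduction tree of $w$ attaches a triple $(\bM,\tau,K)$ to each $J_b$-orbit $C$ in $\Stop(X_w(b))$. Here $\bM\supset\bT$ is a Levi subgroup and $(\tau,K)$ is as above for $\bM$. The element $\dot\tau$ is $\sigma$-conjugate to $b$, and $\bM$ is the centralizer of its Newton point. The components in $C$ have parahoric stabilizers of type $K$. The element $\g$ has a conjugate $\g_C\in\CP^{\bM}_K\dot\tau$, and for any choice of these,
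\[
N_w(\g)=\sum_C n^{\bM}_{K,\tau}(\g_C).
\]
In particular, $N_w(\g)\ge N_w(b)$ for every $w$.

\smallskip
(e) \cite[proof of Proposition 2.7]{He2} In an affine Springer fiber at parahoric level, the locus where the reduction of $g^{-1}\g g$ is not regular has smaller dimension. This holds for non-split groups too.

\smallskip
(f) \cite{Sh} If $K$ is very special and $\g\in\CP_K\dot\tau$, then $Z_{\breve G}(\g)$ is transitive on the regular locus of $Y_{K,\tau}(\g)$. Hence $n^{\bG}_{K,\tau}(\g)=1$.

\smallskip
Statements (d) and (f) also hold for $L=W(\kk)[1/p]$.

\section{Affine Springer fibers at special level}\label{sec:special}

\begin{theorem}\label{thm:special}
Let $\tau$ and $K$ be as above.
\begin{enumerate}
\item There is a regular semisimple $\g\in\CI\dot\tau$ with $n^{\bG}_{K,\tau}(\g)=[\tW^\tau:\Lambda_\tau W_K^\tau]$.
\item If $K$ is special, then $n^{\bG}_{K,\tau}(\g)=1$ for every regular semisimple $\g\in\CP_K\dot\tau$.
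\end{enumerate}
\end{theorem}

We choose $\dot\tau=t^\la\dot z$ with $\dot z$ in the Tits group, so that a power of $\dot\tau$ is central. Let $x\in\CA^\tau$ be the barycenter of the facet of $K$. For $\g$ with the Kottwitz point of $\tau$ we have $Y_{K,\tau}(\g)=\{g\CP_K;\ \g gx=gx\}$.

\subsection{Topologically semisimple elements}
Let $s\in\bT(\kk)\dot\tau$ and $\bH=Z_{\bG}(s)^\circ$. The power $s^{\sharp W_0}$ lies in $\bT(\kk)$ up to the center. So $s$ is semisimple, and the eigenvalues of $\mathrm{Ad}(s)$ lie in $\kk$. Hence the fixed set $\CB^s$ is the extended building of $\bH$, taken modulo the center of $\bG$. This is seen on root subgroups over a tame splitting field, and follows over $L$ by tame descent \cite{KP}.

Let $\bS$ be the identity component of $\bT^\tau$, and put
\[
\bM_0=Z_{\bG}(\bS),\qquad \bT_H=Z_{\bH}(\bS),\qquad \Xi=\{\dot v\CP_K;\ v\in\tW^\tau\}\cong\tW^\tau/W_K^\tau.
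\]

\begin{lemma}\label{lem:ss}
(1) $\bS$ is a maximal split torus of $\bH$, with apartment $\CA^\tau$. We have $\Xi=\{g\CP_K;\ gx\in\CA^\tau\}$ and $Y_{K,\tau}(s)=\bH(L)\,\Xi$.

(2) The stabilizer of $\CA^\tau$ in $\bM_0(L)$ acts on $\Xi$ through a homomorphism to $\Lambda_\tau$. Its restriction to $\bT_H(L)$ is surjective.
\end{lemma}

\begin{proof}
(1) The alcove $\mathfrak a$ is open in $\CB$, so $\CB^s$ coincides with $\CA^\tau$ near the barycenter of $\mathfrak a$. Comparing dimensions shows that $\bS$ is maximal split in $\bH$. Since $\bS(L)$ acts on $\CA^\tau$ by translations, this is its apartment. Thus $\CB^s=\bH(L)\CA^\tau$.

Suppose that $gx\in\CA^\tau$. Then $g\CP_K=\dot v\CP_K$ for some $v\in\tW$, which we take minimal in $vW_K$. From $v^{-1}\tau v\in W_K\tau$ we get $\tau v\tau^{-1}\in vW_K$, and minimality gives $v\in\tW^\tau$. The converse is clear.

(2) The element $\tau$ lies in the Iwahori--Weyl group of $\bM_0$, so $\bS$ is the connected center of $\bM_0$. Hence $\CA^\tau$ is the inverse image of one point $y$ of the reduced building of $\bM_0$. As $\CA^\tau$ meets $\mathfrak a$, this point is interior to the base alcove of $\bM_0$. Its stabilizer therefore lies in $\Omega_0\CI_0$, where $\CI_0=\CI\cap\bM_0(L)$ and $\Omega_0\cong\pi_1(\bM_0)$ is the group of length-zero elements for $\bM_0$.

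In particular $\tau\in\Lambda_\tau\subset\Omega_0$. Since $\Omega_0$ is abelian, $\Lambda_\tau=\Omega_0$. The connected group $\CI_0$ fixes $\CA^\tau$ pointwise, so it acts trivially on $\Xi$. Finally, $\bH$ is quasi-split by Steinberg's theorem, so $\bT_H$ is a maximal torus of $\bM_0$. The Kottwitz map $\bT_H(L)\to\pi_1(\bM_0)$ is therefore surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}(1)]
Take $s=s_1\dot\tau$ with $s_1\in\bS(\kk)$ general. If $\dot\tau^j$ is central, then $Z_{\bG}(s)\subset Z_{\bG}(s_1^j)=\bM_0$. So $\bH=\bT_H$ is a torus and $s$ is regular. Moreover $\CB^s=\CA^\tau$ and $Y_{K,\tau}(s)=\Xi$. By Lemma \ref{lem:ss}(2), the orbits of $Z_{\breve G}(s)$ on this discrete set are those of $\Lambda_\tau$.
\end{proof}

\subsection{Maximal lattices}
In this subsection $\operatorname{char}\kk\ne2$. Let $E$ be $L$ or its quadratic extension, with uniformizer $\varpi$. Let $V$ be an $n$-dimensional $E$-space with a nondegenerate form $h$. If $E=L$, we take $h$ symmetric and $n$ odd. Otherwise we take $h$ Hermitian or skew-Hermitian.

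A lattice is \emph{maximal} if it is maximal among the lattices on which $h$ takes values in $\CO_E$. Each maximal lattice is an orthogonal sum of unimodular hyperbolic planes and a lattice of rank at most one. These lattices form a single orbit of the isometry group, closed in the affine Grassmannian of $\mathrm{GL}(V)$.

Let $X$ be a skew-adjoint, topologically nilpotent endomorphism with $n$ distinct eigenvalues. The \'etale algebra $A=E[X]$ carries the adjoint involution $a\mapsto\bar a$. Put $A^1=\{a\in A;\ a\bar a=1\}$.

\begin{lemma}\label{lem:lat}
Let $Y$ be the variety of $X$-stable maximal lattices. Then $A^1$ acts transitively on $\Stop(Y)$.
\end{lemma}

\begin{proof}
For a maximal lattice $\CL$, let $\bar\CL$ be the quotient of $\CL/\varpi\CL$ by the radical of $h$. This is an orthogonal or symplectic space. Let $m$ be the size of the largest Jordan block of a regular nilpotent element of its Lie algebra. Thus $m=\dim\bar\CL$, except that $m=\dim\bar\CL-1$ if $\bar\CL$ is even orthogonal. If $E\ne L$ and $\CL$ is not unimodular, then $h$ is skew-Hermitian and $\bar\CL$ is symplectic. So $n-m\le1$, unless $E=L$ and the discriminant of $h$ has odd valuation, in which case $n-m=2$.

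Call $v\in V$ \emph{admissible} if $h(v,X^jv)$ lies in $\CO_E$ for all $j\ge0$, is a unit for $j=m-1$, and lies in $\varpi\CO_E$ for $j\ge m$. We first show:

\smallskip
(a) \emph{An admissible $v$ lies in exactly one lattice $\CL(v)\in Y$.}
\smallskip

The span $\CL_1$ of $v,Xv,\dots,X^{m-1}v$ is unimodular, since its Gram matrix is antitriangular modulo $\varpi$. Its orthogonal complement $V_0$ has dimension at most one, or is a plane whose discriminant has odd valuation. So $V_0$ is anisotropic and has a unique maximal lattice $\CL_0=\{y;\ h(y,y)\in\CO_E\}$. Hence $\CL(v)=\CL_1\oplus\CL_0$ is the only maximal lattice containing $\CL_1$. This proves uniqueness.

The module $\CO_E[X]v$ is integral and contains $\CL_1$, so $X\CL_1\subset\CL(v)$. By skew-adjointness, the projection of $X\CL_0$ to $E\CL_1$ lies in $\CL_1$. It remains to treat the block $X_0\in\operatorname{End}(V_0)$. If $\dim V_0=1$, it is integral because $\operatorname{tr}X$ is. If $\dim V_0=2$, then $X_0^2$ is a scalar, integral because $\operatorname{tr}X^2$ is, and $h(X_0y,X_0y)=-X_0^2\,h(y,y)$. So $X_0\CL_0\subset\CL_0$, and (a) holds.

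Let $C,C'\in\Stop(Y)$. By \S\ref{sec:known}(e) and the Cayley transform, $C$ contains a lattice $\CL$ which lies on no other component, and for which $X$ is regular nilpotent on $\bar\CL$. The admissible vectors of $\CL$ then form a nonempty subset, open for the valuation topology. So $\CL=\CL(v)$ with $Av=V$. Choose $\CL(v')\in C'$ in the same way, and write $v'=av$ with $a\in A^\times$.

As an algebra with involution, $A$ is a product of factors of three kinds: $F\times F$ with the swap, $F(\sqrt t)$ over $F=\kk(\!(t)\!)$, and, only if $E=L$, one factor $L$ with trivial involution. If this last factor occurs, let $a_L$ be the component of $a$ in it. Choose $\eta\in\CO+\CO a\bar a$ with component $(1-a_L)^2$ there. If $E\neq L$, put $\eta=0$. For a variable $z$, set
\[
c(z)=(1-z)+z\,a\bar a-z(1-z)\eta .
\]

(b) \emph{For $i=0,1$ there are a finite extension $R_i$ of $\kk[\![z-i]\!]$ and $a_i\in A\otimes_LR_i(\!(\e)\!)$ with $a_i\bar a_i=c(z)$.}
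\smallskip

This is clear in a factor $F\times F$. In the factor $L$ we have $c(z)=(1-z+za_L)^2$. Consider a factor $F(\sqrt t)$. Since $c(i)$ is invertible, Weierstrass preparation applies. Over a suitable $R_i$ it writes $c(z)$ as a product of a power of $t$, a unit of $R_i[\![t]\!]$, and factors $r^2-t$ with $r\in R_i$. Units are squares, and $r^2-t$ is the norm of $r+\sqrt t$. This proves (b).

After multiplying by elements of $A^1$, we may assume that $a_0$ and $a_1$ specialize to $1$ and $a$. Embed $R_0$ and $R_1$ over $\kk[z]$ in one algebraically closed field $\kk'$. The numbers $h(a_iv,X^ja_iv)=h(v,c(z)X^jv)$ are $\CO[z]$-linear combinations of $h(v,X^jv)$ and $h(v',X^jv')$. For $j=m-1$ we get a unit at $z=0$, hence also for generic $z$. So $a_iv$ is admissible over $\kk'(\!(\e)\!)$, and (a) gives points $\CL(a_iv)\in Y(\kk')$.

By ind-properness these points specialize to lattices in $Y$ containing $v$ and $v'$ respectively. By (a), the limits are $\CL(v)$ and $\CL(v')$. Hence $\CL(a_0v)$ lies only on $C$, and $\CL(a_1v)$ lies only on $C'$. The norm-one element $a_1/a_0$ carries the first point to the second. The component group of the loop group $A^1$ does not change from $\kk$ to $\kk'$. Therefore $C'\in A^1C$.
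\end{proof}

\subsection{Proof of Theorem \ref{thm:special}(2)}
Let $\bH$ be a tamely ramified reductive group, $y$ a point of its building with parahoric subgroup $\CP$, and $u\in\bH(L)$ regular semisimple with connected centralizer $\bT_u$. Denote by $\Pi^{\bH}_y(u)$ the set of $\bT_u(L)$-orbits on the top-dimensional components of $\{g\CP;\ ugy=gy\}$.

\smallskip
(a) \emph{The set $\Pi^{\bH}_y(u)$ is unchanged on passing to the adjoint group.}
\smallskip

Let $\Gamma$ be the absolute Galois group of $L$. The map of partial affine flag varieties is a homeomorphism on each connected component. The group $\bT_u(L)$ acts on irreducible components through $X_*(\bT_u)_\Gamma$. The exact sequence
\[
X_*(\bT_{u,\mathrm{sc}})_\Gamma\to X_*(\bT_u)_\Gamma\to\pi_1(\bH)_\Gamma\to0
\]
shows that it is transitive on the connected components of the flag variety. It also shows that the stabilizer of one acts through $X_*(\bT_{u,\mathrm{sc}})_\Gamma$. This proves (a).

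It suffices to show that $\Pi^{\bG}_x(\g)$ is a point, and we may assume that $\bG$ is adjoint. Conjugate $\g$ into $\CI\dot\tau$, and let $\g=su$ be its Jordan decomposition in the pro-algebraic $\kk$-group $\CI\pr{\dot\tau}$. This group is the semidirect product of its pro-unipotent radical and the linearly reductive group $\bT(\kk)\pr{\dot\tau}$. After a further conjugation, $s\in\bT(\kk)\dot\tau$. Then $u$ is a topologically unipotent regular semisimple element of $\bH=Z_{\bG}(s)^\circ$, and $\bT_u=Z_{\bG}(\g)^\circ$. A point of $\CB$ is fixed by $\g$ if and only if it is fixed by $s$ and $u$.

Since $K$ is special, Lemma \ref{lem:ss} shows that $\bT_H(L)$ is transitive on $\Xi$ and that $\bH(L)$ is transitive on $Y_{K,\tau}(s)$. The stabilizer $Q=\bH(L)\cap\CP_K$ contains the parahoric subgroup $Q^\circ$ of $\bH$ at $x$ with finite index. We obtain a finite surjection
\[
\{gQ^\circ\in\bH(L)/Q^\circ;\ ugx=gx\}\to Y_{K,\tau}(\g)
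\]
whose fibers are the right $Q$-orbits. Thus $\Pi^{\bG}_x(\g)=\Pi^{\bH}_x(u)/Q$. Also, $N_{\bH}(\bS)(L)$ preserves $\Xi$, so $Q\cap N_{\bH}(\bS)(L)$ maps onto the relative Weyl group of $\bH$.

Write $\bH_{\mathrm{ad}}=\prod_i\operatorname{Res}_{L_i/L}\bH_i$ with $\bH_i$ absolutely simple, and let $x_i$, $u_i$ be the components of $x$, $u$. The Iwahori--Weyl group of $\bH_i$ is $\Lambda_i\rtimes W_i$, with $\Lambda_i$ torsion free. Call a point of the apartment \emph{full} if its stabilizer in this group maps onto $W_i$, necessarily bijectively.

By the previous paragraph, each $x_i$ is full. Moreover, $Q$ maps onto the product of the component groups of the stabilizers of the $x_i$ in $\bH_i(L_i)$. With (a), this gives
\[\tag{b}
\sharp\Pi^{\bG}_x(\g)=\prod_i n_i(x_i).
\]
Here $n_i(y)$ is the number of orbits of the connected centralizer of $u_i$ on the top-dimensional components of the $u_i$-fixed locus in $\bH_i(L_i)\,y$. It depends only on the orbit of $y$.

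Formula (b) applies equally to a very special set in place of $K$, with the same $s$ and $u$. Its left side is then $1$, by (a) and \S\ref{sec:known}(f) applied to a $z$-extension of $\bG$. So for each $i$ there is a full point $y$ with $n_i(y)=1$. It remains to treat the factors that have more than one orbit of full points.

The lattice $\Lambda_i$ is the character lattice of the Galois-fixed subgroup $H_i^\vee$ of the simply connected dual group of $\bH_i$. Suppose that $H_i^\vee$ is simply connected and not symplectic. Then each of its roots $\alpha$ is primitive in $\Lambda_i$. For a full point $y$ we have $y-s_\alpha y=\pr{y,\alpha^\vee}\alpha\in\Lambda_i$ for all $\alpha$, and so $y\in\Lambda_i$. There is then only one orbit.

The remaining groups $\bH_i$ are $\mathrm{SO}_{2r+1}$ $(r\ge1)$ and the ramified groups $\mathrm{PU}_{2r}$ and $\mathrm{PU}_{2r+1}$. For these, $\Lambda_i=\mathbb Z^r$, with $W_i$ acting by signed permutations. The full points are $\mathbb Z^r\cup(\frac12+\mathbb Z)^r$. If $h$ is the defining form, their orbits are the maximal lattices for $h$ and the maximal lattices for $\varpi h$. Lift $u_i$ to a topologically unipotent isometry and put $X=(u_i-1)(u_i+1)^{-1}$. Then $X$ has distinct eigenvalues and stabilizes the same lattices as $u_i$. Lemma \ref{lem:lat} gives $n_i(x_i)=1$, and (b) completes the proof. \qed

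\subsection{Proof of Theorem \ref{thm:A}}
By \S\ref{sec:known}(d), equality \eqref{eq:main} holds if and only if every summand $n^{\bM}_{K,\tau}(\g_C)$ is $1$. If all stabilizers are special, this follows from Theorem \ref{thm:special}(2) for $\bM$.

Suppose that some $K$ is not special, and take $\g\in\bM(L)$ as in Theorem \ref{thm:special}(1). It has the Kottwitz and Newton points of $\dot\tau$, so it is associated with $b$. The roots outside $\bM$ have nonzero valuation on $\g$, so $\g$ is regular semisimple in $\bG$. The corresponding summand exceeds $1$, and hence $N_w(\g)>N_w(b)$. \qed

\section{Families over the affine Grassmannian}\label{sec:fam}

\subsection{Essential strata}
We treat the two kinds of varieties together. In the \emph{Lusztig case}, $(\beta,\theta)=(\g,\mathrm{id})$. In the \emph{Frobenius case}, $(\beta,\theta)=(b,\sigma)$; we then take $\kk=\overline{\mathbb F}_q$, of any characteristic, and drop the primes. Write $\CZ_w$ and $\CZ_\la$ for the varieties, and $Z_\beta$ for the $\theta$-centralizer of $\beta$.

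A \emph{family} is a variety $S$, with an action of some $\CK/\CK_m$ and an equivariant morphism $f:S\to\Gr$. Put
\[
\CZ_S=\{[g,s]\in\breve G\times^{\CK}S;\ f(s)=g^{-1}\beta\theta(g)\CK\}.
\]
A \emph{stratum of type $\la$} is an irreducible component $D$ of $f^{-1}(\Gr_\la)$. Set
\[
\phi(D)=\dim D-\pr{\rho,\la}.
\]
The stabilizer of $t^\la\CK$ in $\CK$ is connected. So $D\to\Gr_\la$ is a homogeneous fibration with irreducible fiber, and $\CZ_D\to\CZ_\la$ is a locally trivial fibration with the same fiber. By \S\ref{sec:known}(a) we obtain:

\smallskip
$(*)$ \emph{The components of $\CZ_D$ correspond $Z_\beta$-equivariantly to those of $\CZ_\la$, and all have dimension $\phi(D)+c_\beta$.}
\smallskip

Call $D$ \emph{essential} if there is no stratum $D'$ with $D\subset\overline{D'}$ and $\phi(D')>\phi(D)$. This condition involves neither $\beta$ nor $\theta$.

\begin{proposition}\label{prop:ess}
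The irreducible components of $\CZ_S$ are exactly the closures of the components of the $\CZ_D$ with $D$ essential. Each arises once.
\end{proposition}

\subsection{Thickened conjugacy classes}
Let $\CG_\mu$ be the closure of $\CK t^\mu\CK$, and let $R=\kk[\![z]\!]$.

\begin{lemma}\label{lem:B}
Suppose that $\CZ_\mu\ne\emptyset$. In the Lusztig case, assume that $\kk$ is uncountable and that $\bG$ has simply connected derived group. There are numbers $m$, $e$ and a locally closed, right $\CK_m$-stable subset $B\subset\CG_\mu$, containing all $\theta$-conjugates of $\beta$ in $\CG_\mu$, with the following properties.
\begin{enumerate}
\item For dominant $\la\le\mu$, the codimension of $B\cap\CK t^\la\CK$ in $\CK t^\la\CK$ is at least $\pr{\rho,\la}+e$.
\item If an irreducible variety maps to $\CG_\mu/\CK_m$, then every component of the inverse image of $B/\CK_m$ has codimension at most $\pr{\rho,\mu}+e$.
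\item Let $h\in B(R)$ with $h(0)=g_0^{-1}\beta\theta(g_0)$. There is $g\in\bG(R'(\!(\e)\!))$ with $g(0)=g_0$ and $g^{-1}\beta\theta(g)\CK=h\CK$. Here $R'$ is $R$ in the Lusztig case and its perfection in the Frobenius case.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof in the Frobenius case]
Let $B$ be the Newton stratum of $b$ in $\CG_\mu$. It is locally closed, and $\CK_m$-stable for large $m$ \cite{HV1}. Put $e=\frac12\operatorname{def}(b)-\pr{\rho,\nu}$. Then (1) is Viehmann's codimension formula \cite{Vi}.

In an irreducible family, the complement of the generic Newton stratum is empty or of pure codimension one \cite[Theorem 7.4]{HV1}. We apply this repeatedly. The codimension in (2) is therefore bounded by the length of a longest chain of $\sigma$-conjugacy classes from $[b]$ to $[t^\mu]$. That length is $\pr{\rho,\mu}+e$ by Chai's formula \cite{Cha,Vi}.

An isoshtuka of constant class over a perfect base becomes constant over a profinite \'etale cover \cite[Theorem 2.11]{HK}. Such a cover of $\operatorname{Spec}R'$ has a section, so $h=g^{-1}b\sigma(g)$ for some $g$. Multiplying $g$ by an element of $J_b$ gives (3).
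\end{proof}

\begin{proof}[Proof in the Lusztig case]
Choose a basis $\omega_1,\dots,\omega_n$ of $X^*(\bT)$ such that $\omega_1,\dots,\omega_r$ are fundamental weights and the others are characters of $\bG$. Let $\chi_i$ be the irreducible character with highest weight $\omega_i$. Then $\chi=(\chi_i)$ is the adjoint quotient, and it is smooth on the regular semisimple locus $\bG^{\mathrm{rs}}$ \cite{St}. Since maximal tori have trivial $H^1$, its fibers in $\bG^{\mathrm{rs}}(L)$ are conjugacy classes.

For $\la\le\mu$ put $m_i(\la)=\pr{\omega_i,w_0\la}$, where $w_0\in W_0$ is the longest element. Then $\chi$ maps $\CG_\la$ to
\[
\mathfrak c_\la=\prod_{i\le r}\e^{m_i(\la)}\CO\times\prod_{i>r}\e^{m_i(\la)}\CO^\times .
\]
Fix a large integer $N$ and let
\[
B=\{h\in\CG_\mu;\ \chi(h)\equiv\chi(\g)\bmod\e^N\}.
\]
This is $\CK_m$-stable for large $m$. The truncation of $\mathfrak c_\la$ modulo $\e^N$ has dimension $\sum_i(N-m_i(\la))$. As $\sum_i\omega_i-\rho$ is orthogonal to the coroots, this equals $\pr{\rho,\la}+e$ with $e$ independent of $\la\le\mu$. Taking $\la=\mu$ proves (2).

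\smallskip
We next prove (1). We first recall the integral form of Steinberg's section \cite[\S7]{St}; compare \cite{Bou,Chi}. Let $y\in\bT(\CO)$ be killed by $\omega_1,\dots,\omega_r$, and let $a_1,\dots,a_r\in\CO$. With $x_{\alpha_j}$ the simple root subgroups, put
\[
\varsigma(y,a)=\e^{w_0\la}\,y\prod_{j=1}^r x_{\alpha_j}(a_j)\dot s_j\in\CK t^\la\CK .
\]
Only dominant weights $\omega$ contribute to $\chi_i(\varsigma(y,a))$. The contribution of $\omega$ is a constant multiple of $\omega(\e^{w_0\la}y)\prod_ja_j^{\pr{\omega,\alpha_j^\vee}}$, and the constant is nonzero for $\omega=\omega_i$. For $\omega<\omega_i$ the contribution is divisible by $\e^{m_i(\la)}$, and it involves only those $a_j$ for which $\omega_j$ has smaller height than $\omega_i$. So $\chi\circ\varsigma$ is an isomorphism onto $\mathfrak c_\la$.

Let $U=B\cap\CK t^\la\CK$, which we may assume nonempty. Let $U'\subset U$ be the open subset where $\chi\bmod\e^N$ is smooth on $\CK t^\la\CK/\CK_m$. Both sets are stable under conjugation by $\CK$, and $U'$ has codimension $\pr{\rho,\la}+e$. The section shows that every $h\in U$ has a $\breve G$-conjugate in $U'$. We must show that $\dim U=\dim U'$.

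We normalize the dimension of a $\CK_j$-stable set $A$ as $\dim A/\CK_j-j\dim\bG$. This is invariant under conjugation by any $t^\xi$, since the roots sum to zero. Let $(U_1,U_2)$ be $(U,U')$ or $(U',U)$, and for dominant $\xi$ put
\[
P_\xi(U_1,U_2)=\{(h,g\CK)\in U_1\times\Gr_\xi;\ g^{-1}hg\in U_2\}.
\]
Projecting to $\Gr_\xi$ gives
\[
\dim P_\xi(U_1,U_2)=\dim\Gr_\xi+\dim(U_1\cap t^\xi U_2t^{-\xi})=\dim P_{-w_0\xi}(U_2,U_1).
\]
Now project to $U_1$. The union over $\xi$ of the fibers above $h$ is a nonempty open subset of $Y_\la(h)$. As $N$ is large, $h$ is conjugate to an element of $Z_{\breve G}(\g)$ close to $\g$. By \S\ref{sec:known}(a), this open subset has dimension $\dim Y_\la(\g)$. Since $\kk$ is uncountable, we conclude that
\[
\max_\xi\dim P_\xi(U_1,U_2)=\dim U_1+\dim Y_\la(\g).
\]
The last two displays give $\dim U=\dim U'$.

\smallskip
Finally we prove (3). Put $A=R[\![\e]\!]$, and let $\psi(y)$ be a formal parametrization of $\bG$ at $1$. Consider the power series
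\[
F(y)=\chi(h\psi(y))-\chi(\g).
\]
The differential of $\chi$ has a right inverse on the affine variety $\bG^{\mathrm{rs}}$. For large $N$, the discriminants of $h$ and $\g$ differ by a unit of $A$. So there is $l$, depending only on $\mu$ and $\g$, such that $F$ has coefficients in $\e^{-l}A$ and $dF(0)$ has a right inverse $\Psi$ with entries in $\e^{-l}A$.

Take $N>3l$. Then $y\mapsto y-F(\Psi y)$ is a contraction of $\e^NA^n$. Its unique fixed point $y$ vanishes at $z=0$. Replacing $h$ by $h\psi(\Psi y)$ changes neither $h\CK$ nor $h(0)$, so we may assume that $\chi(h)=\chi(\g)$.

The elements conjugating $\g$ to $h$ now form a torsor over $R(\!(\e)\!)$ under the torus $\bT_\g=Z_{\bG}(\g)$. We check that it is trivial; see \cite{BCe} for general results of this kind. Let $L'=\kk(\!(\e^{1/j})\!)$ be a tame splitting field, and put $A'=R[\![\e^{1/j}]\!]$. As $A'$ is regular local, $\operatorname{Pic}(A'[1/\e])=0$. So the torsor comes from $H^1(\mathbb Z/j,\bT_\g(A'[1/\e]))$. We have $A'[1/\e]^\times=L'^\times\times(1+zA')$, and the second factor is uniquely $j$-divisible. Hence this cohomology group equals $H^1(L,\bT_\g)=0$. Thus $h=g^{-1}\g g$, and multiplying $g$ by an element of $\bT_\g(L)$ gives $g(0)=g_0$.
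\end{proof}

\subsection{Proof of Proposition \ref{prop:ess}}
We first prove a lower bound.

\smallskip
(a) \emph{If $S$ has a dense stratum $D'$, then every component of $\CZ_S$ has dimension at least $\phi(D')+c_\beta$.}
\smallskip

In the Lusztig case we may enlarge $\kk$. We may also lift $\g$ to a $z$-extension, which replaces $\CZ_S$ by a disjoint union of copies of itself. Let $\mu$ be the type of $D'$. We may assume that $\CZ_S\neq\emptyset$, so $\CZ_\mu\neq\emptyset$ and Lemma \ref{lem:B} applies.

Let $C$ be a component of $\CZ_S$. Its generic point lies in $\CZ_D$ for a stratum $D$ of some type $\la\le\mu$, and $\dim C=\phi(D)+c_\beta$ by $(*)$. Choose a closed point $[g_0,s_0]\in C$ having a neighborhood in $\CZ_S$ that is contained in $\CZ_D$. Put $h_0=g_0^{-1}\beta\theta(g_0)$ and
\[
\hat S=\{(s,h\CK_m)\in S\times\CG_\mu/\CK_m;\ f(s)=h\CK\}.
\]
This is a $\CK/\CK_m$-torsor over $S$, hence irreducible. Let $\hat D$ be the inverse image of $D$. Let $C_1$ be a component of the locus $\{h\in B\}\subset\hat S$ through $(s_0,h_0\CK_m)$.

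We claim that the generic point of $C_1$ lies in $\hat D$. If not, there is an $R$-point $(s,h)$ with $h\in B(R)$ which specializes to $(s_0,h_0)$, and for which $s$ is generically outside $D$. Lemma \ref{lem:B}(3) gives an $R'$-point $[g,s]$ of $\CZ_S$ which specializes to $[g_0,s_0]$ and is generically outside $\CZ_D$. This contradicts the choice of $[g_0,s_0]$.

The fibers of $\hat D\to\CK t^\la\CK/\CK_m$ are all isomorphic. So parts (2) and (1) of Lemma \ref{lem:B} give
\[
\dim\hat S-\pr{\rho,\mu}-e\le\dim C_1\le\dim\hat D-\pr{\rho,\la}-e .
\]
Hence $\phi(D')\le\phi(D)$, which proves (a).

Now let $S$ be arbitrary. By $(*)$, each component of $\CZ_S$ is the closure of a component of $\CZ_D$ for a unique stratum $D$. Applying (a) to each $\overline{D'}$ containing $D$ shows that $D$ is essential.

Conversely, let $D$ be essential and let $C$ be a component of $\CZ_D$. It lies in a component $\overline{C'}$ of $\CZ_S$, where $C'$ is a component of some $\CZ_{D'}$. As $C$ contains a whole fiber of $\CZ_D\to\CZ_\la$, we get $D\subset\overline{D'}$. So $\phi(D')\le\phi(D)$. Thus $\dim C'\le\dim C$, and $\overline C=\overline{C'}$. \qed

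\section{Shrunken elements}\label{sec:shr}

\subsection{The family attached to $w$}
We recall the factorization of shrunken elements \cite{Shi}. Let $w$ be shrunken. The roots that are larger on $w\mathfrak a$ than on $\mathfrak a$ form a positive system, with chamber $\mathfrak C$ say. For each of its simple roots choose a wall separating the two alcoves. These walls meet in a hyperspecial vertex $y$, with $\mathfrak a\subset y-\mathfrak C$ and $w\mathfrak a\subset y+\mathfrak C$. So a minimal gallery from $\mathfrak a$ to $w\mathfrak a$ passes through two opposite alcoves at $y$.

We are free to take for $\CK$ any hyperspecial subgroup containing $\CI$, and we take the one of the type of $y$. Then
\[
w=w_1w_0w_2,\qquad\ell(w)=\ell(w_1)+\ell(w_0)+\ell(w_2).
\]
Write $F\xrightarrow{v}F'$ if $F,F'\in\Fl$ are in relative position $v$. Define a family by
\[
S=\{(F_0,F_1,F_2);\ F_0\in\CK/\CI,\ F_0\xrightarrow{w_2}F_1\xrightarrow{w_1}F_2\},\qquad f=\pi(F_2).
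\]
Put $\Phi=\beta\theta$, acting on $\Fl$. Then $\CZ_S$ consists of the triples $F_0\xrightarrow{w_2}F_1\xrightarrow{w_1}F_2$ in $\Fl$ with $\pi(F_2)=\pi(\Phi F_0)$. Let $\CZ_S^\circ$ be the open subset where $F_2\xrightarrow{w_0}\Phi F_0$.

A point $F\in\CZ_w$ determines a unique chain $F\xrightarrow{w_1}F'\xrightarrow{w_0}F''\xrightarrow{w_2}\Phi F$. The cyclic shift $F\mapsto(F'',\Phi F,\Phi F')$ is a $Z_\beta$-equivariant universal homeomorphism $\CZ_w\to\CZ_S^\circ$. Proposition \ref{prop:ess} and $(*)$ therefore give an equivariant bijection
\begin{equation}\label{eq:comp}
\Sigma^d(\CZ_w)\cong\bigsqcup_{\substack{D\text{ essential}\\ \phi(D)+c_\beta=d}}\{\text{components of $\CZ_D$ that meet }\CZ_S^\circ\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:B}}
(1) By \eqref{eq:comp}, $(*)$ and \S\ref{sec:known}(b), every irreducible component of $X_w(b)$ has a very special stabilizer. Now apply \S\ref{sec:known}(d) and (f).

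(2) Let $D$ be a stratum of type $\la$, and let $v\in W_0t^\la W_0$. Put
\[
D_v=\{(F_0,F_1,F_2)\in D;\ F_0=\CI,\ \pi(F_2)=\dot v\CK\},
\]
and let $D_v^\circ$ be the open subset where $F_2\xrightarrow{w_0}\dot v\CI$. Consider the following finite data: the strata, with their types, dimensions and closure relations, and the components of the $D_v$ and $D_v^\circ$, with their dimensions. The family $S$ is defined over $\mathbb Z$. So these data depend only on the characteristic of the ground field. By spreading out, they are the same in characteristic zero and in all large characteristics. Under our hypothesis we may therefore identify them in the Lusztig and Frobenius cases.

The part of $\CZ_D$ where $F_0\in\CZ_v$ is a locally trivial fibration over $\CZ_v$ with fiber $D_v$. Its structure group $\CI\cap\dot v\CI\dot v^{-1}$ is connected. So its components correspond to pairs of a component of $\CZ_v$ and a component of $D_v$, and $Z_\beta$ acts on the first member only. Such a component meets $\CZ_S^\circ$ exactly when the second member meets $D_v^\circ$.

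For $v$ with $\CZ_v\ne\emptyset$, let $a_v$ be the number of components of $D_v$ of dimension
\[
\phi(D)+c_\beta-\dim\CZ_v,
\]
and let $a_v^\circ\le a_v$ be the number of these that meet $D_v^\circ$. By \S\ref{sec:known}(c), these numbers are the same in both cases. Recall that $\CZ_D$ has pure dimension $\phi(D)+c_\beta$. A pair of this dimension must therefore have its first member in $\Stop(\CZ_v)$. Hence $Z_\beta$ has $\sum_va_vN_v(\beta)$ orbits on the components of $\CZ_D$, and $\sum_va_v^\circ N_v(\beta)$ orbits on those that meet $\CZ_S^\circ$.

By $(*)$ and \S\ref{sec:known}(b),
\[
\sum_va_vN_v(\g)=\sum_va_vN_v(b).
\]
By \S\ref{sec:known}(d), $N_v(\g)\ge N_v(b)$ for each $v$. So $N_v(\g)=N_v(b)$ whenever $a_v>0$, and in particular whenever $a_v^\circ>0$. Therefore
\[
\sum_va_v^\circ N_v(\g)=\sum_va_v^\circ N_v(b).
\]
Sum this over the essential $D$ with $\phi(D)+c_b=d$. As $c_\g=c_b+\delta_\g$, the result follows from \eqref{eq:comp}. \qed

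\subsection{Elements outside the shrunken chambers}
For $w=t^\la$, the only triple in \S\ref{sec:known}(d) is $(Z_{\bG}(\la),t^\la,\emptyset)$. The empty set is special exactly when $Z_{\bG}(\la)$ is a torus. By Theorem \ref{thm:A}, a translation satisfies \eqref{eq:main} for all $\g$ if and only if it is regular, that is, shrunken. In these examples $\g$ varies with $w$. In the next one it does not.

\begin{proposition}\label{prop:ex}
Let $\bG=\mathrm{Sp}_4$, with simple reflections $s_0,s_1,s_2$ such that $s_0s_2=s_2s_0$. Put $c=s_0s_2s_1$ and $v_n=c^{2n}s_0s_2$. If $\g\in\bT(\kk)$ has centralizer $\bT$, then $N_{v_n}(\g)=2$ and $N_{v_n}(1)=1$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Take $\mathfrak a=\{\frac12>x_1>x_2>0\}$, with walls $x_1=\frac12$, $x_1=x_2$ and $x_2=0$ for $s_0$, $s_1$ and $s_2$. Then $c^2$ is the translation by $(1,-1)$, of length $6$. So all powers of $c$ are reduced and straight.

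Let $n\ge1$ and $u=s_1v_{n-1}s_1$. Conjugating successively by $s_0$, $s_2$ and $s_1$ gives the chain $v_n$, $s_2us_2$, $u$, $v_{n-1}$, and each step lowers the length by two. Up to cyclic shift, the other branches of the Deligne--Lusztig reduction at these steps are
\[
c^{2n}s_2,\qquad s_0c^{2n},\qquad(s_1s_0s_2)^{2n-1}.
\]
The first reduces further to $c^{2n}$ and $s_2c^{2n}$. We claim that $X_y(1)=\emptyset$ for each of these elements $y$. This is clear for $c^{2n}$ and $(s_1s_0s_2)^{2n-1}$, which are straight with nonzero Newton point.

Let $y$ be $s_2c^{2n}$ or $s_0c^{2n}$. For $x\in\mathfrak a$, the vector $y(x)-x$ is
\[
(n,\ n-2x_2)\qquad\text{or}\qquad(1-n-2x_1,\ -n).
\]
Let $g\in\CI$, and compute $\operatorname{tr}(\dot yg)$ in the standard representation. Since $g$ preserves the norm given by $x$, the valuations of the four diagonal entries of $\dot yg$ are bounded below by the coordinates of $\pm(y(x)-x)$. Equality holds at the coordinate fixed by the linear part of $y$, since the diagonal entries of $g$ are units. That coordinate is $\pm n$, and the other has smaller absolute value. So the trace has valuation $-n$. Thus $Y_y(\g)=\emptyset$, and the claim follows from \S\ref{sec:known}(c).

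By induction, only one reduction path of $v_n$ belongs to $b=1$, and it ends at $s_0s_2$. So $N_{v_n}(1)=1$, with triple $(\bG,1,\{s_0,s_2\})$. By \S\ref{sec:known}(d) and the proof of Theorem \ref{thm:special}(1), $N_{v_n}(\g)=8/4=2$.
\end{proof}

\end{document}
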